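\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{Strichartz estimates for Schr\"odinger equations with superquadratic potentials: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mizutani's local-in-time Strichartz estimates for Schr\"odinger operators with a nontrapping metric and potentials of growth order $m\ge2$, including the estimate without $\ep$-loss in the flat case. As originally stated, the estimates are false for every $m>2$, and we construct a counterexample. We prove them as stated for $m=2$, and for $m>2$ whenever one spatial moment of the solution is propagated, in particular for confining potentials. The proof rests on a decomposition in energy and position and on rescaling dyadic annuli to unit size.
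\end{abstract}

\section{Introduction}
Consider on $\R^d$ the operator
$$
\widetilde P=\tfrac12(D-A(x))\cdot g(x)(D-A(x))+V(x),\qquad D=-i\nabla .
$$
Assumptions A, B and C below are taken from Mizutani \cite{M}. All references to \cite{M} are to its arXiv text.

\begin{assumption}
The coefficients are smooth and real, the matrix $g$ is symmetric with $g\ge c>0$, and for some $m\ge2$ and all $\alpha$,
$$
|\partial^\alpha g|+\jp x^{-m/2}|\partial^\alpha A|+\jp x^{-m}|\partial^\alpha V|\le C_\alpha\jp x^{-|\alpha|}.
$$
\end{assumption}

The next condition will be used only for the flat metric, and only when $m=2$.

\begin{assumption}
For some $\eta>0$, the field $B_{jk}=\partial_jA_k-\partial_kA_j$ satisfies $|\partial^\alpha B|\le C_\alpha\jp x^{m/2-2-\eta}$ for all $\alpha\ne0$.
\end{assumption}

Put $k(x,\xi)=\frac12\xi\cdot g(x)\xi$ and $H_k=\partial_\xi k\cdot\partial_x-\partial_xk\cdot\partial_\xi$.

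\begin{assumption}
(1) Along every integral curve of $H_k$ with $\xi\neq0$, $|x(t)|\to\infty$ as $t\to\pm\infty$.

(2) There are $c,R>0$ and a smooth function $f\ge1$, tending to infinity with $|x|$ and with bounded derivatives of all orders $\ge2$, such that $H_k^2f\ge ck$ wherever $f\ge R$.
\end{assumption}

Let $P$ be an arbitrary self-adjoint extension of $\widetilde P|_{C_0^\infty}$. Write
$$
\Lambda=(1-\Delta+|x|^m)^{1/2},\qquad \norm f_{\B^s}=\norm{\Lambda^sf}_{L^2},\qquad L^p_TL^q=L^p([-T,T];L^q).
$$
A pair $(p,q)\in[2,\infty]^2$ is \emph{admissible} if $2/p=d(1/2-1/q)$ and $(d,p,q)\ne(2,2,\infty)$. (The minus sign is misprinted in \cite{M}.) Our subject is the estimate
\begin{equation}\label{St}
\norm{e^{-itP}u_0}_{L^p_TL^q}\le C_T\norm{u_0}_{\B^s},\qquad u_0\in C_0^\infty(\R^d),
\end{equation}
for admissible pairs and for $s$ near
$$
\gamma=\frac1p\Big(1-\frac2m\Big).
$$

Yajima and Zhang \cite{YZ} proved \eqref{St} for $s>\gamma$ when $g=I$, $A=0$ and
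\begin{equation}\label{conf}
V(x)\ge c\jp x^m-C\quad\text{for some }c,C>0 .
\end{equation}
Theorem 1.3 of \cite{M} asserts \eqref{St} for $s>\gamma$ and $d\ge2$ under Assumptions A and C alone. Theorem 1.4 of \cite{M} asserts it for $s=\gamma$, $d\ge3$ and $g=I$ under Assumption A, together with Assumption B if $m<4$.

These two statements cannot be proved as they stand: both are false for every $m>2$, by Theorem \ref{thmC} below. The argument in \cite{M} uses the following property, which is not a consequence of the other assumptions.

\begin{assumption}
Either $m=2$, or for every $T>0$ and $u_0\in\B^1$,
$$
\sup_{|t|\le T}\norm{\jp x^{m/2}e^{-itP}u_0}_{L^2}\le C_T\norm{u_0}_{\B^1}.
$$
\end{assumption}

Our results are as follows.

\begin{theorem}\label{thm1}
Let $d\ge1$, $m\ge2$, and suppose Assumptions A and C. Let $(p,q)$ be admissible, $T>0$ and $s>\gamma$. Then, for all $u_0\in C_0^\infty$,
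\begin{equation}\label{uncond}
\norm{e^{-itP}u_0}_{L^p_TL^q}\le C\norm{u_0}_{\B^s}+C\norm{\jp x^{ms/2}e^{-itP}u_0}_{L^p_{T+3}L^2}.
\end{equation}
If Assumption D holds as well, then \eqref{St} holds.
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\ge1$, $m\ge2$ and $g=I$. Suppose Assumptions A and D, and also Assumption B if $m=2$. Then \eqref{St} holds with $s=\gamma$ for every $T>0$ and every admissible pair with $q<\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Assumption D may be deleted from both theorems if $m=2$ or if $V$ satisfies \eqref{conf}.
\end{corollary}

\begin{theorem}\label{thmC}
Let $d\ge2$ and $m>2$. There is a potential $V$ such that $-\frac12\Delta+V$ satisfies Assumptions A, B and C and is essentially self-adjoint on $C_0^\infty$, but \eqref{St} fails for every $T>0$, every $s\ge0$ and every admissible pair with $q>2$.
\end{theorem}

\begin{remark}
The bound in Assumption D is contained in the case $s=1$ of the energy estimate \cite[Lemma 2.7]{M}. We therefore obtain both main theorems of \cite{M}, with all exponents and endpoints, for every operator for which that lemma is true. We also remove Assumption B for $2<m<4$ and the restrictions on $d$. Note that $q<\infty$ is automatic when $d\ge2$.
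\end{remark}

\begin{remark}
The error lies in \cite[Lemma 2.6]{M}. The leading symbol of the operator $[E_s,P]E_s^{-1}$ considered there is imaginary, so it does not cancel when the adjoint is subtracted. The energy estimate already fails for $P=-\frac12\Delta$ and $m>2$. Indeed, for $u_0=e^{i\lambda x_1}\varphi$ with $0\neq\varphi\in C_0^\infty$ and large $\lambda$, one has $\norm{u_0}_{\B^1}\approx\lambda$ but $\norm{\jp x^{m/2}e^{-iP}u_0}_{L^2}\approx\lambda^{m/2}$.
\end{remark}

For $m=2$, Theorem \ref{thm2} is due to Fujiwara \cite{F} when $A=0$ and to Yajima \cite{Y} in general. Several of our tools also have a history. Summing estimates over short time intervals goes back to Staffilani--Tataru \cite{ST} and Burq--G\'erard--Tzvetkov \cite{BGT}. Rescaling an annulus to make a growing potential semiclassical appears in Koch--Tataru--Zworski \cite[Example 1]{KTZ}. Dyadic cutoffs in the time variable are used, for instance, by Huang--Sogge \cite{HS}. Our smoothing estimate is a spectrally localized form of that of Robbiano--Zuily \cite{RZ}, and we prove it with a variant of Doi's escape function \cite{D}.

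In the flat case we use wave packets in the manner of Koch--Tataru \cite{KoT} and Marzuola--Metcalfe--Tataru \cite{MMT}. They carry the usual gauge-covariant phase (see, e.g., \cite{CHP}), and we control them with a bound on trajectories that goes back to \cite{Y}. The counterexample confines a wave to a channel, as do the global-in-time counterexamples of Goldberg--Vega--Visciglia \cite{GVV}.

\subsection{Notations}
We write $\jp x=(1+|x|^2)^{1/2}$. The norm and inner product of $L^2(\R^d)$ are $\norm\cdot$ and $(\cdot,\cdot)$. Implicit constants may depend on $T$, the exponents and the operator, but never on a scale parameter. Fix an even $\phi\in C_0^\infty((-2,2))$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. Set $\lambda_n=2^{nm/2}$, $\Omega_0=\{|x|<1\}$, $\Omega_0^*=\{|x|<2\}$, and for $n\ge1$,
$$
\Omega_n=\{2^{n-1}\le|x|<2^n\},\qquad \Omega_n^*=\{2^{n-2}<|x|<2^{n+1}\}.
$$
Thus $\jp x^{m/2}\approx\lambda_n$ on $\Omega_n^*$. Assumption A is always in force and $(p,q)$ is admissible. We take $p<\infty$, since the pair $(\infty,2)$ is trivial.

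\subsection{Strategy of the proof}
Let $u=e^{-itP}u_0$, $u_{\le j}=\phi(P/\lambda_j^2)u$ and $u_j=u_{\le j}-u_{\le j-1}$. Writing $u=u_{\le n}+\sum_{j>n}u_j$ on $\Omega_n$ gives
\begin{equation}\label{dec}
u=\sum_{n\ge0}\mathbf 1_{\Omega_n}u_{\le n}+\sum_{j\ge1}\mathbf 1_{\{|x|<2^{j-1}\}}u_j=:u^{\rm out}+u^{\rm in}.
\end{equation}
The functions $u_{\le n}$ and $u_j$ are exact solutions, and only the spectral theorem is needed to define them.

After a dilation, $P$ has bounded smooth semiclassical coefficients on $\Omega_n^*$. The standard short-time estimate then bounds the Strichartz norm on $\Omega_n$ by the mass on $\Omega_n^*$. For $u^{\rm out}$, this mass is controlled by a moment of $u$, because a spectral cutoff is an average of time translates. For $u^{\rm in}$, it is controlled by local smoothing. This proves Theorem \ref{thm1}. In the flat case we treat the ball $\{|x|<2^{j-1}\}$ in one piece and sum over $j$ by Littlewood--Paley theory in $t$.

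In this way we avoid the phase-space Littlewood--Paley decomposition of \cite{M}, its long-time parametrices with flow estimates of all orders, and its weighted calculus and interpolation.

Section 2 collects standard tools and proves the smoothing estimate. Section 3 contains the local Strichartz estimates, and Section 4 sums them. Theorem \ref{thmC} is proved in Appendix A. Subsections 2.1 and 3.2 are needed only for Theorem \ref{thm2}.

\section{Preliminaries}
We use the following standard facts.

\emph{Keel--Tao} \cite{KT}. If $U(t)$ is uniformly bounded on $L^2$ and $\norm{U(t)U(s)^*}_{L^1\to L^\infty}\lesssim|t-s|^{-d/2}$, then $\norm{U(\cdot)f}_{L^p(\R;L^q)}\lesssim\norm f$.

\emph{Pseudodifferential calculus} \cite[\S18.1]{H}. Let $S^r$ be the class of symbols with $|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\jp\xi^{r-|\beta|}$. Besides composition and Sobolev boundedness, we need two facts. If $a\in S^1$, then $\norm{[b(x),a(x,D)]}_{L^2\to L^2}$ is controlled by finitely many of the norms $\norm{\partial^\alpha b}_{L^\infty}$ with $\alpha\ne0$. If $0\le a\in S^2$, then $\operatorname{Re}(a(x,D)v,v)\ge-C\norm v_{H^{1/2}}^2$ (the sharp G\aa rding inequality).

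\emph{Interior regularity.} For fixed bounded open sets $U\Subset U^*$, all $\rho\ge1$ and all $\lambda\ge\rho^{m/2}$,
\begin{equation}\label{ell}
\sum_{|\alpha|\le2}\lambda^{-|\alpha|}\norm{\partial^\alpha w}_{L^2(\rho U)}\lesssim\norm w_{L^2(\rho U^*)}+\lambda^{-2}\norm{\widetilde Pw}_{L^2(\rho U^*)}.
\end{equation}
This is the interior $H^2$ estimate on balls of radius $c/\lambda$, squared and summed. Since $P$ acts as $\widetilde P$ in distributions, elliptic regularity also shows that $e^{-itP}w_0$ is smooth when $w_0$ has bounded spectral support.

Next, let $W=1+|x|^m$. For $f\in C_0^\infty$,
$$
\norm{\Lambda^2f}^2=\norm{\Delta f}^2+\norm{Wf}^2+2\norm{W^{1/2}\nabla f}^2-((\Delta W)f,f),
$$
and $|\Delta W|\lesssim W$. Hence $\norm{\jp Pf}\lesssim\norm{\Lambda^2f}$ on a core of $\Lambda^2$. By closure and interpolation,
\begin{equation}\label{PB}
\norm{\jp P^{s/2}f}\lesssim\norm f_{\B^s},\qquad0\le s\le2.
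\end{equation}

Finally, let $P_\rho$ be the operator obtained by multiplying $A$ and $V$ by $\phi(|x|/2\rho)$.

\begin{lemma}\label{trunc}
Let $\rho\ge1$, $\lambda=\rho^{m/2}$ and $\chi=\phi(|x|/\rho)$. Let $w=e^{-itP}w_0$, where $w_0$ has spectral support in $[-2\lambda^2,2\lambda^2]$. Then $(i\partial_t-P_\rho)(\chi w)=[\chi,\widetilde P]w$, and for all $t$,
$$
\norm{\chi w}_{H^1}\lesssim\lambda\norm{w_0},\qquad\norm{[\chi,\widetilde P]w}\lesssim(\lambda/\rho)\norm{w_0}.
$$
\end{lemma}

\begin{proof}
On $\supp\chi$ we have $P_\rho=\widetilde P$ and $|A|\lesssim\lambda$. The derivatives of $\chi$ are $O(1/\rho)$, and \eqref{ell} gives $\norm{\nabla w}_{L^2(\supp\chi)}\lesssim\lambda\norm{w_0}$.
\end{proof}

\subsection{Littlewood--Paley estimates in time}
For $1<p,q<\infty$, the norm of $F\in L^p(\R;L^q)$ is bounded by a constant times the norm of its smooth dyadic square function in $t$ (see \cite{BCP}, or \cite{BM} for a general statement). Let $2\le p,q<\infty$, and suppose that the Fourier transform of $F_j$ in $t$ is supported where $|\tau|\approx\lambda_j^2$. Each dyadic block meets boundedly many of these supports, and conversely. Minkowski's inequality therefore gives
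\begin{equation}\label{LP}
\Big\|\sum_jF_j\Big\|_{L^p(\R;L^q)}^2\lesssim\sum_j\norm{F_j}_{L^p(\R;L^q)}^2 .
\end{equation}

\subsection{Local smoothing effects}
In this subsection we suppose Assumption C, fix $\ep>0$, and put $\omega=\jp x^{-1-\ep}$.

\begin{lemma}\label{esc}
There is a real $a\in S^1$ with $\jp x\partial_xa\in S^1$ and $H_ka\ge c\,\omega|\xi|^2-C$ for some $c,C>0$.
\end{lemma}

\begin{proof}
We work on $\{2k=1\}$, where $H_k$ generates the unit speed geodesic flow $\Phi_t$. Choose $0\le\beta\in C_0^\infty(\R^d)$ and $c>0$ with $H_k^2f+\beta\ge2c$.

Along a geodesic, $f$ has no local maximum above the level $R$. So a geodesic that leaves $\{f\le R'\}$, where $R'\ge R$, never returns. By nontrapping and compactness, it leaves within a time depending only on $R'$. Hence $b=\int_{-\infty}^0\beta\circ\Phi_t\,dt$ is smooth and bounded, and $H_kb=\beta$. For large $M$,
$$
a_1=H_kf+\phi(|x|/M)\,b\qquad\text{satisfies}\qquad H_ka_1\ge c.
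$$
Integrating twice along a minimizing geodesic from $0$ to $x$ gives $f\gtrsim\jp x^2$. The bounded Hessian gives $f\lesssim\jp x^2$ and $|\nabla f|\lesssim\jp x$.

Let $r=(f+N)^{1/2}$ and $\theta=a_1/r$. Then
$$
H_kr=\theta/2+O(N^{-1/2}),\qquad rH_k\theta=H_ka_1-\theta H_kr .
$$
Fix a smooth odd $\psi$ with $\psi'\ge0$, $\psi'(0)>0$ and $\supp\psi'\subset\{\theta^2\le c\}$. For large $N$ we have $rH_k\theta\ge c/4$ wherever $\psi'(\theta)\ne0$. Thus $a_2=(2-r^{-\ep})\psi(\theta)$ satisfies
$$
r^{1+\ep}H_ka_2\ge\tfrac c4\psi'(\theta)+\tfrac\ep2\theta\psi(\theta)-CN^{-1/2}.
$$
The sum of the first two terms has a positive lower bound on $\R$. Fixing $N$ large, we get $H_ka_2\gtrsim\omega$.

Extend $a_1,a_2$ to be homogeneous of degree $0$ in $\xi$, and set $a=(1-\phi(|\xi|))\sqrt{2k}\,a_2$. The lower bound follows by homogeneity. On $|\xi|=1$, the derivatives $\partial_x^\alpha\partial_\xi^\beta$ of $a_1$ and $r$ are $O(\jp x)$ if $\alpha=0$ and $O(1)$ otherwise. Since $r\approx\jp x$, the symbol bounds follow.
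\end{proof}

\begin{proposition}\label{smooth}
Let $\rho\ge1$, $\lambda=\rho^{m/2}$ and $w=e^{-itP}w_0$, where $w_0$ has spectral support in $\{2^{-m}\lambda^2\le|E|\le2\lambda^2\}$. Then
$$
\int_{-T}^T\int_{|x|<\rho}\omega|w|^2\,dx\,dt\lesssim\rho^{-1}\norm{w_0}^2 .
$$
\end{proposition}

\begin{proof}
Normalize $\norm{w_0}=1$. Let $v=\chi w$ be as in Lemma \ref{trunc}, and let $Q=a(x,D)$. Write $P_\rho=K+b\cdot D+b_0$ with $K=\frac12D\cdot gD$. By Assumption A, $\nabla b$ and $b/\jp x$ are $O(\lambda/\rho)$ and $\nabla b_0$ is $O(\lambda^2/\rho)$, together with all their derivatives. We have
$$
[P_\rho-K,Q]=[b,Q]\cdot D-i(b\cdot\partial_xa)(x,D)+[b_0,Q].
$$
Since $\norm v_{H^1}\lesssim\lambda$, it follows that $\norm{[P_\rho-K,Q]v}\lesssim\lambda^2/\rho$.

The symbol of $i[K,Q]$ is $H_ka$ modulo $S^1$. Lemmas \ref{trunc} and \ref{esc}, the sharp G\aa rding inequality and $\lambda\le\lambda^2/\rho$ now yield
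$$
\frac d{dt}\operatorname{Re}(Qv,v)\ge c\int\omega|\nabla v|^2dx-C\lambda^2/\rho .
$$
Moreover $|(Qv,v)|\lesssim\lambda$, and $\omega\jp x^m\lesssim\lambda^2/\rho$ on $\supp\chi$. Therefore
$$
\int_{-T}^T\mathcal E(\chi w)\,dt\lesssim\lambda^2/\rho,\qquad\text{where }\ \mathcal E(v)=\int\omega\big(|\nabla v|^2+\jp x^m|v|^2\big)dx .
$$
The same bound holds for the solution $\widetilde w=\lambda^2P^{-1}w$, and $\lambda^2\chi w=\widetilde P(\chi\widetilde w)+O_{L^2}(\lambda/\rho)$. Pairing this with $\omega\chi w$ and integrating by parts once gives
$$
\lambda^2\int\omega|\chi w|^2dx\lesssim\mathcal E(\chi\widetilde w)+\mathcal E(\chi w)+\lambda/\rho.
$$
Integration in $t$ completes the proof.
\end{proof}

\section{Local Strichartz estimates}
\subsection{Dyadic annuli}
Let $\mu\ge1$ and $L=\frac12(D-a)\cdot G(D-a)+W$, with real coefficients and symmetric $G\ge c$. Suppose that $G$, $a/\mu$ and $W/\mu^2$ are bounded on $\R^d$ with all their derivatives. The constants in the next two lemmas depend on $L$ only through these bounds. The first lemma is the standard semiclassical estimate of \cite{BGT,KTZ}. We recall its proof to make the uniformity clear.

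\begin{lemma}\label{wkb}
Let $\psi(\xi)=\phi(|\xi|/2)$ and $0<h\le1/\mu$. Then
$$
\norm{\psi(hD)e^{-itL}f}_{L^p([0,h];L^q)}\lesssim\norm f.
$$
\end{lemma}

\begin{proof}
Let $\ell=\frac12(\xi-ha)\cdot G(\xi-ha)+h^2W$. For $|\xi|\le5$ and $|t|\le\delta$ with $\delta$ small, the method of characteristics solves $\partial_tS+\ell(x,\partial_xS)=0$ with $S=x\cdot\xi-t\ell+O(t^2)$, uniformly with all derivatives in $(x,\xi)$. Put $Y=G(\partial_xS-ha)$, $\mathcal T=\partial_t+Y\cdot\nabla+\frac12\dv Y$ and $K=\frac12D\cdot GD$. Then
$$
e^{-iS/h}(hD_t+h^2L)e^{iS/h}=-ih\mathcal T+h^2K.
$$
Solve $\mathcal Tb_0=0$ with initial value $\psi(\xi)$, and $\mathcal Tb_n=-iKb_{n-1}$ with initial value $0$. Set
$$
E(t,x,y)=(2\pi h)^{-d}\int e^{i(S-y\cdot\xi)/h}\sum_{n=0}^dh^nb_n\,d\xi .
$$
Since $t^{-1}\partial_\xi^2S=-G+O(\delta)$, stationary phase gives $|E|\lesssim|th|^{-d/2}$.

Since $\partial_\xi S=x+O(1)$, integration by parts in $\xi$ gives $(hD_t+h^2L)E=O(h^2\jp{x-y}^{-d})$. By Duhamel's formula, $E(t,\cdot,y)$ differs from the kernel of $e^{-ithL}\psi(hD)$ by $O(h)$ in $L^2_x$, uniformly in $y$. The operator $\psi(hD)$ is $O(1)$ on $L^\infty$ and $O(h^{-d/2})$ from $L^2$ to $L^\infty$. Hence
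$$
\norm{\psi(hD)e^{-ithL}\psi(hD)}_{L^1\to L^\infty}\lesssim|th|^{-d/2},\qquad|t|\le\delta .
$$
Now apply the Keel--Tao theorem on intervals of length $\delta h$.
\end{proof}

\begin{lemma}\label{H1}
Let $\norm f_{(\mu)}=\norm f+\mu^{-1}\norm{\nabla f}$. Then $\norm{e^{-itL}f}_{L^p([0,3/\mu];L^q)}\lesssim\norm f_{(\mu)}$.
\end{lemma}

\begin{proof}
Let $\norm f_{(\mu)}=1$ and $v=e^{-itL}f$. Conservation of $((L+C\mu^2)v,v)$ gives $\norm v_{(\mu)}\lesssim1$. Decompose $v=\sum\Delta_\nu v$ over $\nu=\mu,2\mu,4\mu,\dots$, where $\Delta_\mu=\phi(|D|/\mu)$ and otherwise $\Delta_\nu=\phi(|D|/\nu)-\phi(2|D|/\nu)$.

The kernel of $[b,\Delta_\nu]$ is $(b(x)-b(y))\nu^d\kappa(\nu(x-y))$ with $\kappa$ Schwartz. By Schur's test, $\nu[b,\Delta_\nu]$ and $[b,\Delta_\nu]\nabla$ have norm $O(\norm{\nabla b}_{L^\infty})$ on $L^2$. Apply this to the coefficients of $L$ to obtain
$$
\norm{\Delta_\nu v}+\nu^{-1}\norm{[L,\Delta_\nu]v}\lesssim\mu/\nu .
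$$
Since $\Delta_\nu=\psi(D/\nu)\Delta_\nu$, Duhamel's formula and Lemma \ref{wkb} bound the $L^pL^q$ norm of $\Delta_\nu v$ by $C\mu/\nu$ on each interval of length $1/\nu$. On $[0,3/\mu]$ the bound is $C(\mu/\nu)^{1-1/p}$, which is summable in $\nu$.
\end{proof}

\begin{proposition}\label{ann}
Let $n\ge0$, $\lambda\ge\lambda_n$ and $1\le r\le p$. Let $w=e^{-itP}w_0$, where $w_0$ has bounded spectral support, and put
$$
N(t)=\norm{w(t)}_{L^2(\Omega_n^*)}+\lambda^{-2}\norm{Pw(t)}_{L^2(\Omega_n^*)}.
$$
Then $\norm w_{L^p_TL^q(\Omega_n)}\lesssim(2^{-n}\lambda)^{1/r}\norm N_{L^r_{T+2}}$.
\end{proposition}

\begin{proof}
Put $\rho=2^n$ and $\tau=\rho/\lambda\le1$. It suffices to show, for intervals $I$ of length $\tau$, that
\begin{equation}\label{avg}
\norm w_{L^p(I;L^q(\Omega_n))}\lesssim|I|^{-1}\int_{3I}N(t)\,dt .
\end{equation}
Indeed, the right side is at most $C\tau^{-1/r}\norm N_{L^r(3I)}$, and we sum over $I$ using $\ell^r\subset\ell^p$.

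Substitute $(t,x)\to(\rho^2t,\rho x)$. By admissibility, both sides of \eqref{avg} scale alike. The sets $\Omega_n$ and $\Omega_n^*$ become fixed sets $U\Subset U^*$, the parameter $\lambda$ becomes $\mu=\rho\lambda$, and $|I|$ becomes $1/\mu$. The new coefficients are $G=g(\rho x)$, $a=\rho A(\rho x)$ and $W=\rho^2V(\rho x)$. By Assumption A, they satisfy on $U^*$ the bounds required of $L$.

Take $\chi\in C_0^\infty(U^*)$ equal to $1$ on $U$. Using a second cutoff, extend the coefficients from a neighborhood of $\supp\chi$ to $\R^d$ with the same bounds. Take $\zeta\in C_0^\infty(3I)$ equal to $1$ on $I$, with $|\zeta'|\lesssim\mu$. Then
$$
F=(i\partial_t-L)(\zeta\chi w)=i\zeta'\chi w-\zeta[L,\chi]w
$$
satisfies $\norm{F(t)}_{(\mu)}\lesssim\mu N(t)$ by \eqref{ell}. Duhamel's formula and Lemma \ref{H1} give \eqref{avg}.
\end{proof}

\subsection{Balls in the flat case}
On a ball containing the origin, the rescaled potentials have only finitely many bounded derivatives. We therefore use wave packets, which require just one derivative of the classical flow.

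\begin{proposition}\label{flat}
Let $g=I$, and suppose Assumption B if $m=2$. There is $\delta>0$ such that, for all $\rho\ge1$ and $\tau=\rho^{1-m/2}$,
$$
\norm{e^{-itP_\rho}}_{L^1\to L^\infty}\lesssim|t|^{-d/2},\qquad0<|t|\le\delta^2\tau .
$$
\end{proposition}

\begin{proof}
Let $A,V,B$ now denote the potentials and the field of $P_\rho$. Implicit constants in this proof do not depend on $\delta$. For $\alpha\ne0$,
$$
\tau|B|+\tau^2\jp x^{-1}|\nabla V|+\tau^2|\partial^\alpha\nabla V|\lesssim1,\qquad\tau\sup_{|y|\le1}|\partial^\alpha B(x+y)|\lesssim\beta(|x|),
$$
where
$$
\beta(r)=\jp r^{-1-\eta}+\rho^{-\eta}\jp r^{\eta-1}\mathbf 1_{\{r\le5\rho\}} .
$$
Here $\eta=\min(1,m/2-1)$ if $m>2$, while for $m=2$ we take $\eta\le1$ from Assumption B. The function $\beta$ is decreasing, $\jp r\beta(r)\lesssim1$, and $\int_0^\infty\beta\lesssim1$.

\textbf{Trajectories.} Let $z_t=(X_t,v_t)$ solve $\dot X=v$, $\dot v=B(X)v-\nabla V(X)$ with $z_0=z$. We claim that
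\begin{equation}\label{traj}
\int_0^{\delta\tau}|v_t|\,\beta(|X_t|)\,dt\lesssim1 .
\end{equation}
Put $R=\tau|v_0|+\jp{X_0}$. For small $\delta$, Gronwall's inequality shows that $X_t$ and $\tau v_t$ move by at most $R/4$. If $\tau|v_0|\ge R/2$, the component of $X_t$ along $v_0$ increases with speed at least $|v_t|/5$, and we use it as the variable of integration. Otherwise $\tau|v_t|\lesssim\jp{X_t}$, so the integrand is $O(1/\tau)$. This proves \eqref{traj}.

By taking adjoints, it suffices to treat a positive time. Write it as $\delta\ell^2$ with $\ell^2\le\delta\tau\le1$, and substitute $(t,x)\to(\ell^2t,\ell x)$. We call the new operator $H$ and keep the other notation. Our goal becomes
\begin{equation}\label{goal}
\norm{e^{-i\delta H}}_{L^1\to L^\infty}\lesssim\delta^{-d}.
\end{equation}
Now $B$ and $\nabla^2V$ are bounded with all derivatives. With $N=3d+2$, \eqref{traj} gives
$$
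\int_0^\delta e(z_t)\,dt\lesssim\delta,\qquad\text{where }\ e(X,v)=1+|v|\max_{1\le|\alpha|\le N}\,\sup_{|y|\le1}|\partial^\alpha B(X+y)| .
$$
The linearized equations of motion have coefficients $O(e(z_t))$. So, for $0\le t\le\delta$,
\begin{equation}\label{lip}
\partial z_t/\partial z=I+O(\delta),\qquad\partial X_\delta/\partial v_0=\delta(I+O(\delta)).
\end{equation}

\textbf{Wave packets.} Fix $\varphi\in C_0^\infty(\{|y|<1\})$ with $\norm\varphi^2=(2\pi)^{-d}$. For $z=(X,v)$ and $y=x-X$, set
$$
\varphi_z(x)=e^{i\theta_z(x)}\varphi(y),\qquad\theta_z(x)=y\cdot v+\int_0^1y\cdot A(X+sy)\,ds .
$$
Fourier inversion in $v$ gives $f=\int(f,\varphi_z)\varphi_z\,dz$. Differentiating the phase, we find
\begin{align*}
\nabla_x\theta_z&=v+A(x)+b,\qquad b=\int_0^1sB(X+sy)y\,ds,\\
\nabla_X\theta_z&=-v-A(X)+\int_0^1(1-s)B(X+sy)y\,ds .
\end{align*}
Let $S_t$ be the integral of $\frac12|v|^2+v\cdot A(X)-V(X)$ along the trajectory up to time $t$. These identities and the equations of motion give
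$$
R_{t,z}:=(i\partial_t-H)(e^{iS_t}\varphi_{z_t})=-e^{i(S_t+\theta_{z_t})}\big(\tfrac12(D+b)^2+b_0\big)\varphi(y),
$$
where $(X,v)=z_t$ and
$$
b_0=\int_0^1v\cdot\big(B(X+sy)-B(X)\big)y\,ds+V(X+y)-V(X)-y\cdot\nabla V(X).
$$
The amplitude of $R_{t,z}$ is supported in $|y|\le1$ and is $O(e(z_t))$ in $C^N$. The product $(R_{t,z},\varphi_{z'})$ vanishes unless $|X'-X_t|\le2$. On the common support, $\theta_{z_t}-\theta_{z'}-(v_t-v')\cdot x$ has bounded derivatives of every positive order. Integration by parts therefore yields
\begin{equation}\label{mat}
|(R_{t,z},\varphi_{z'})|\lesssim e(z_t)\jp{z'-z_t}^{-N}.
\end{equation}

\textbf{Dispersive estimate.} By Duhamel's formula, the family $F_{t,z}=e^{-itH}\varphi_z$, $0\le t\le\delta$, solves
$$
F_{t,z}=e^{iS_t}\varphi_{z_t}+i\int_0^t\!\!\int(R_{s,z},\varphi_{z'})F_{t-s,z'}\,dz'\,ds .
$$
Let $w_{t,z}(x)=\jp{x-X_t}^{-d-1}$. By \eqref{lip}, $w_{t-s,z'}\lesssim\jp{z'-z_s}^{d+1}w_{t,z}$. Hence, by \eqref{mat}, the integral operator on the right has norm $O(\delta)$ for each of the norms
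$$
\sup_{t,z}\norm{F_{t,z}}\qquad\text{and}\qquad\sup_{t,z}\norm{F_{t,z}/w_{t,z}}_{L^\infty}.
$$
For small $\delta$, the first norm shows that $F$ equals its Neumann series. The second then gives $|F_{t,z}|\lesssim w_{t,z}$. Consequently, for $f\in C_0^\infty$,
$$
|e^{-i\delta H}f(x)|\lesssim\int\norm f_{L^1(\{|\cdot-X|<1\})}\Big(\int w_{\delta,(X,v)}(x)\,dv\Big)dX\lesssim\delta^{-d}\norm f_{L^1}.
$$
In the last step we changed variables from $v$ to $X_\delta$, using \eqref{lip}. This proves \eqref{goal}.
\end{proof}

\section{Proof of the main theorems}
We estimate the two sums in \eqref{dec}. Put $c_j=\norm{u_j(0)}$. For $j\ge1$, $u_j$ has spectral support in $\{2^{-m}\lambda_j^2\le|E|\le2\lambda_j^2\}$. Thus \eqref{PB} gives
\begin{equation}\label{cj}
\sum_{j\ge1}\lambda_j^{2s}c_j^2\lesssim\norm{u_0}_{\B^s}^2,\qquad0\le s\le2 .
\end{equation}

\begin{lemma}\label{out}
For every $s>\gamma$,
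$$
\norm{u^{\rm out}}_{L^p_TL^q}\lesssim\norm{u_0}+\norm{\jp x^{ms/2}u}_{L^p_{T+3}L^2}.
$$
Under Assumption D, $\norm{u^{\rm out}}_{L^p_TL^q}\lesssim\norm{u_0}_{\B^\gamma}$.
\end{lemma}

\begin{proof}
Take $r=p$ if $m>2$ and $r=2$ if $m=2$. In both cases $(2^{-n}\lambda_n)^{1/r}=\lambda_n^\gamma$. By Fourier inversion, each of $u_{\le n}(t)$ and $\lambda_n^{-2}Pu_{\le n}(t)$ has the form $\int\kappa(\sigma)u(t+\sigma/\lambda_n^2)\,d\sigma$ with a fixed Schwartz function $\kappa$. The part $|\sigma|>\lambda_n^2$ is $O(\lambda_n^{-1}\norm{u_0})$ in $L^2$. Proposition \ref{ann} with $\lambda=\lambda_n$ therefore gives
$$
\norm{u_{\le n}}_{L^p_TL^q(\Omega_n)}\lesssim M_n+\lambda_n^{\gamma-1}\norm{u_0},\qquad M_n=\lambda_n^\gamma\norm u_{L^r_{T+3}L^2(\Omega_n^*)}.
$$
The sets $\Omega_n$ are disjoint, $p,q\ge2$ and $\gamma<1$. Hence
$$
\norm{u^{\rm out}}_{L^p_TL^q}^2\lesssim\norm{u_0}^2+\sum_nM_n^2 .
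$$
The first claim follows from $M_n\lesssim\lambda_n^{\gamma-s}\norm{\jp x^{ms/2}u}_{L^p_{T+3}L^2}$.

If $m=2$, then $\sum M_n^2\lesssim\norm u_{L^2_{T+3}L^2}^2\lesssim\norm{u_0}^2$. If $m>2$, split $u_0$ by the spectral projections of $\Lambda$ at the level $\lambda_n$. Apply Assumption D to the lower part and unitarity to the upper part. This gives $M_n\lesssim\lambda_n^\gamma\norm{\min(1,\Lambda/\lambda_n)u_0}$. Since $0<\gamma<1$, we have $\sum_n\lambda_n^{2\gamma}\min(1,E/\lambda_n)^2\lesssim E^{2\gamma}$ for $E\ge1$. Thus $\sum M_n^2\lesssim\norm{u_0}_{\B^\gamma}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{out}, it suffices to bound $u^{\rm in}$ by $\norm{u_0}_{\B^{\gamma+\ep}}$ for $0<\ep\le1$. For $n<j$, apply Proposition \ref{ann} to $u_j$ with $\lambda=\lambda_j$ and $r=p$. Clearly $\norm N_{L^\infty}\lesssim c_j$. Proposition \ref{smooth} with $\rho=2^j$, applied to $u_j$ and $\lambda_j^{-2}Pu_j$, gives $\norm N_{L^2_{T+2}}^2\lesssim2^{n(1+\ep)-j}c_j^2$. Therefore
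$$
\norm{u_j}_{L^p_TL^q(\Omega_n)}\lesssim\big(2^{-n}\lambda_j\cdot2^{n(1+\ep)-j}\big)^{1/p}c_j=2^{n\ep/p}\lambda_j^\gamma c_j .
$$
Summing over $n<j$ and then over $j$, we conclude from \eqref{cj} that
\[
\norm{u^{\rm in}}_{L^p_TL^q}\lesssim\sum_j\lambda_j^{\gamma+\ep/2}c_j\lesssim\norm{u_0}_{\B^{\gamma+\ep}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Again only $u^{\rm in}$ remains. Let $\rho=2^j$ and $\tau=\rho/\lambda_j$. By Lemma \ref{trunc}, $\chi u_j$ solves the equation for $P_\rho$ with a source of size $O(c_j/\tau)$ in $L^2$. Proposition \ref{flat}, the Keel--Tao theorem and Duhamel's formula bound its $L^pL^q$ norm by $Cc_j$ on every interval of length $\delta^2\tau$. On every unit interval the bound is thus $C\tau^{-1/p}c_j=C\lambda_j^\gamma c_j$.

Choose a Schwartz function $\vartheta$ with $|\vartheta|\ge1$ on $[-T,T]$ and $\supp\widehat\vartheta\subset[-\frac12,\frac12]$. Then $F_j=\vartheta(t)\mathbf 1_{\{|x|<2^{j-1}\}}u_j$ has time frequencies of size $\approx\lambda_j^2$, and $\norm{F_j}_{L^p(\R;L^q)}\lesssim\lambda_j^\gamma c_j$. Now \eqref{LP} and \eqref{cj} give $\norm{u^{\rm in}}_{L^p_TL^q}\lesssim\norm{u_0}_{\B^\gamma}$.
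\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $m=2$ there is nothing to prove. Under \eqref{conf}, $\widetilde P$ is bounded below on $C_0^\infty$. A semibounded magnetic Schr\"odinger operator with smooth coefficients and a complete metric is essentially self-adjoint \cite{Sh}. So the inequality $\norm{\jp x^{m/2}f}\lesssim\norm{\jp P^{1/2}f}$ extends from $C_0^\infty$ to the form domain of $P$. Its right side is conserved by $e^{-itP}$, and \eqref{PB} gives Assumption D.
\end{proof}

\appendix
\section{The case of nonconfining potentials}
Here we prove Theorem \ref{thmC}. The potential carries a wave packet, in a very short time, from $|x|\approx a$ to an exponentially distant point along a channel that narrows as $|x|$ grows.

\textbf{The potential.} Write $x=(y,z)\in\R\times\R^{d-1}$ and $\sigma=m/2-1>0$. For large $a$, put $\kappa=a^\sigma$ and $b=e^{\sqrt\kappa}$. For $y>0$ define
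\begin{align*}
S&=\kappa\Big(\frac{y^2}2-\frac{y^3}{3b}-\frac\sigma4\Big(1-\frac yb\Big)|z|^2\Big),\\
V_a&=\tfrac12\big(y^{2\sigma}|z|^2-(d-1)y^\sigma-|\nabla S|^2\big),\\
\chi_a&=(1-\phi(6y/a))\,\phi(y/b)\,\phi(|z|/y),
\end{align*}
and let $\chi_a=0$ for $y\le0$. On $\supp\chi_a$ we have $a/6\le|x|\le5b$, $y\approx\jp x$, $\kappa\lesssim y^\sigma$ and $|\partial^\alpha S|\lesssim\kappa y^{2-|\alpha|}$. Hence $|\partial^\alpha(\chi_aV_a)|\lesssim\jp x^{m-|\alpha|}$, uniformly in $a$.

Choose a sequence $a_l\to\infty$ with $a_{l+1}\ge100b_l$, and set
$$
V=\sum_l\chi_{a_l}V_{a_l},\qquad H=-\tfrac12\Delta+V.
$$
The summands have disjoint supports, so Assumption A holds. Assumption B is trivial, and Assumption C holds with $f=1+|x|^2$.

To see that $H$ is essentially self-adjoint, suppose that $w\in L^2$ and $Hw=\pm iw$. Pair this equation with $\phi(|x|/6b_l)w$ and take imaginary parts. Since $V=0$ for $5b_l\le|x|\le16b_l$, interior regularity gives $\int\phi(|x|/6b_l)|w|^2\lesssim b_l^{-1}\norm w^2$. Letting $l\to\infty$ shows that $w=0$.

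\textbf{An approximate solution.} Fix $a=a_l$. For $0<y<b$ put
$$
\zeta(y)=\log\frac y{b-y},\qquad Y=\kappa\Big(1-\frac yb\Big)\Big(y\partial_y-\frac\sigma2z\cdot\nabla_z\Big).
$$
In the coordinates $(\zeta,y^{\sigma/2}z)$, the field $Y$ equals $\kappa\partial_\zeta$. Fix $0\ne\varphi\in C_0^\infty((-1,1))$ and set
$$
v=\zeta'(y)^{1/2}y^{(d-1)\sigma/4}\,\varphi\big(\zeta(y)-\zeta(a)-\kappa t\big)\,e^{-y^\sigma|z|^2/2}.
$$
The prefactor is the square root of the Jacobian of these coordinates. Hence $\norm{v(t)}$ is independent of $t$ and $a$, and $(\partial_t+Y+\frac12\dv Y)v=0$. Direct computation also gives
$$
\big(-\Delta_z+y^{2\sigma}|z|^2-(d-1)y^\sigma\big)v=0,\qquad\nabla S\cdot\nabla=Y+\frac{\kappa\sigma}{4b}|z|^2\partial_y,\qquad\Delta S=\dv Y.
$$
It follows that
\begin{equation}\label{res}
e^{-iS}\big(i\partial_t+\tfrac12\Delta-V_a\big)(e^{iS}v)=\frac{i\kappa\sigma}{4b}|z|^2\partial_yv+\frac12\partial_y^2v .
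\end{equation}

Let $t_a=(\zeta(b-a)-\zeta(a))/\kappa\le2\kappa^{-1/2}$. For $0\le t\le t_a$, the support of $v$ lies in $a/3<y<b-a/3$. Since $\zeta'=1/y+1/(b-y)$, each $y$-derivative of $v$ produces coefficients of size $O(1/a)$. Thus the right side of \eqref{res} is $O(1)$ in $L^2$.

Now put $\widetilde v=e^{iS}\phi(|z|)v$. Then $\widetilde v(t)\in C_0^\infty$, and $V=V_a$ on its support. The cutoff adds errors bounded by $Cy^\sigma|v|\mathbf 1_{\{1\le|z|\le2\}}$, which are $O(1)$ in $L^2$ because of the Gaussian factor. Let $u_0=\widetilde v(0)$. Duhamel's formula gives
\begin{equation}\label{close}
\sup_{0\le t\le t_a}\norm{e^{-itH}u_0-\widetilde v(t)}\lesssim t_a\longrightarrow0\qquad(l\to\infty).
\end{equation}

\textbf{Concentration.} For $t_a-1/\kappa\le t\le t_a$, the support of $v$ lies in $b-8a<y<b$. Hence $\norm{\widetilde v(t)}_{L^2(E)}\gtrsim1$, where
$$
E=\{b-8a<y<b,\ |z|<b^{-\sigma/2}\}.
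$$
By \eqref{close}, the same holds for $e^{-itH}u_0$ when $l$ is large. As $t_a\le T$ eventually, H\"older's inequality on $E$ gives
$$
\norm{e^{-itH}u_0}_{L^p_TL^q}\gtrsim\kappa^{-1/p}\big(a^{-1}b^{(d-1)\sigma/2}\big)^{1/2-1/q}.
$$
Since $b=\exp(a^{\sigma/2})$, $d\ge2$ and $q>2$, the right side grows faster than any power of $a$.

On the other hand, $u_0$ is supported in $\{a/3<y<3a,\ |z|\le2\}$, and each of its derivatives is bounded by a power of $a$. Thus $\norm{u_0}_{\B^s}\lesssim a^{C_s}$ for every $s\ge0$, and \eqref{St} fails. \qed

\begin{thebibliography}{99}
\bibitem{BM} C. Benea, C. Muscalu, Multiple vector-valued, mixed-norm estimates for Littlewood--Paley square functions, Publ. Mat. 66 (2022), 631--681.
\bibitem{BCP} A. Benedek, A. P. Calder\'on, R. Panzone, Convolution operators on Banach space valued functions, Proc. Nat. Acad. Sci. USA 48 (1962), 356--365.
\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, Amer. J. Math. 126 (2004), 569--605.
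\bibitem{CHP} H. Cornean, B. Helffer, R. Purice, A Beals criterion for magnetic pseudodifferential operators proved with magnetic Gabor frames, Comm. Partial Differential Equations 43 (2018), 1196--1204.
\bibitem{D} S. Doi, Smoothness of solutions for Schr\"odinger equations with unbounded potentials, Publ. Res. Inst. Math. Sci. 41 (2005), 175--221.
\bibitem{F} D. Fujiwara, Remarks on convergence of the Feynman path integrals, Duke Math. J. 47 (1980), 559--600.
\bibitem{GVV} M. Goldberg, L. Vega, N. Visciglia, Counterexamples of Strichartz inequalities for Schr\"odinger equations with repulsive potentials, Int. Math. Res. Not. (2006); arXiv:math/0602257.
\bibitem{H} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.
\bibitem{HS} X. Huang, C. D. Sogge, Quasimode and Strichartz estimates for time-dependent Schr\"odinger equations with singular potentials, arXiv:2011.04007.
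\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998), 955--980.
\bibitem{KoT} H. Koch, D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, Comm. Pure Appl. Math. 58 (2005), 217--284.
\bibitem{KTZ} H. Koch, D. Tataru, M. Zworski, Semiclassical $L^p$ estimates, Ann. Henri Poincar\'e 8 (2007), 885--916.
\bibitem{MMT} J. Marzuola, J. Metcalfe, D. Tataru, Wave packet parametrices for evolutions governed by PDO's with rough symbols, Proc. Amer. Math. Soc. 136 (2008), 597--604.
\bibitem{M} H. Mizutani, Strichartz estimates for Schr\"odinger equations with variable coefficients and unbounded potentials II. Superquadratic potentials, arXiv:1212.1982.
\bibitem{RZ} L. Robbiano, C. Zuily, Remark on the Kato smoothing effect for Schr\"odinger equation with superquadratic potentials, Comm. Partial Differential Equations 33 (2008), 718--727.
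\bibitem{Sh} M. Shubin, Essential self-adjointness for semi-bounded magnetic Schr\"odinger operators on non-compact manifolds, J. Funct. Anal. 186 (2001), 92--116.
\bibitem{ST} G. Staffilani, D. Tataru, Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients, Comm. Partial Differential Equations 27 (2002), 1337--1372.
\bibitem{Y} K. Yajima, Schr\"odinger evolution equations with magnetic fields, J. Analyse Math. 56 (1991), 29--76.
\bibitem{YZ} K. Yajima, G. Zhang, Local smoothing property and Strichartz inequality for Schr\"odinger equations with potentials superquadratic at infinity, J. Differential Equations 202 (2004), 81--110.
\end{thebibliography}

\end{document}
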